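\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\RRe}{Re}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\hspace{5pt}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\begin{center}
{\Large\bf On the realization problem for Koopman groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the spectral realization problem for flows modulo the trace class.
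A skew-adjoint operator has a trace class perturbation which is unitarily
equivalent to the generator of a weakly mixing flow if and only if its
spectrum is $i\R$ and its absolutely continuous multiplicity is an even
function. We also solve the problem exactly over a class of spectral types with
Kolmogorov's group property, which contains the Lebesgue type and
singular types of dimension zero: every even multiplicity function occurs.
For weighted Koopman groups over Kronecker flows, in contrast, the
classical necessary conditions are not sufficient.
\end{abstract}

\smallskip\noindent
2020 AMS Subject Classification: 37A30, 37A10, 47A55, 47D03.

\smallskip\noindent
Keywords: Koopman group, maximal spectral type, multiplicity function,
trace class perturbation, cocycle.

\section{Introduction}\label{S1}

Let $(T_t)_{t\in\R}$ be a measure-preserving flow on a non-atomic standard
probability space $(X,\mu)$ and let $U_tf=f\circ T_t$ be its Koopman group.
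On the functions of mean zero, $U$ is classified by a maximal spectral type
$[\sigma]$ on $\R$ and a multiplicity function
$M\colon\R\to\{1,2,\ldots,\infty\}$. We then say that the flow {\bf realizes}
$([\sigma],M)$. Since $U$ commutes with complex conjugation, $\sigma$ can be
chosen symmetric and $M$ is {\bf even}, that is, $M(-\lambda)=M(\lambda)$
a.e. The realization problem asks which pairs occur; see the survey \cite{KL}.

Ter Elst and Lema\'nczyk \cite{EL} characterized the generators of Koopman
groups on a given space $L_2(X)$ by a derivation property. They were
motivated by two questions. Which generators are \emph{unitarily equivalent}
to generators of Koopman groups, and how does the Koopman property behave
under perturbations? This paper concerns these two questions.

Most earlier results prescribe the set of values of $M$, while the type
$[\sigma]$ is whatever the construction produces; see \cite{Dan}.
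Lebesgue components of finite multiplicity go back to Mathew and Nadkarni
\cite{MN}. For the pair consisting of the Lebesgue type and $M=1$, which is
Banach's problem, a flow was presented by Prikhod'ko \cite{Pri}, and the
problem for a single transformation was settled recently.

\begin{thm}[\cite{OAI}]\label{tOAI}
There is a volume-preserving $C^\infty$-diffeomorphism of $\T^3$ with simple
Lebesgue spectrum on the functions of mean zero.
\end{thm}

Our first theorem is a complete solution of the realization problem up to
perturbations of trace class, which is the smallest normed operator ideal.
We write $A_{\ac}$ for the absolutely continuous part of $A$. A flow is
{\bf non-periodic} if $U_t\neq I$ for all $t\neq0$.

\begin{thm}\label{ttrace}
Let $A$ be a skew-adjoint operator in a separable Hilbert space.
Then the following are equivalent.
\begin{enumerate}
\item There is a skew-adjoint trace class operator $K$ such that $A+K$ is
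unitarily equivalent to the generator of the Koopman group of an ergodic
non-periodic flow.
\item The spectrum of $A$ is $i\R$, and $A_{\ac}$ is unitarily equivalent
to $-A_{\ac}$.
\item There are skew-adjoint operators $K$ of arbitrarily small trace norm
such that $A+K$ is unitarily equivalent to the generator of the Koopman
group of a weakly mixing flow.
\end{enumerate}
\end{thm}

One cannot require $K$ to have finite rank, since an eigenvalue of infinite
multiplicity would survive. By the Kato--Rosenblum theorem,
Theorem~\ref{ttrace} implies that symmetry is the only restriction on the
absolutely continuous part of a weakly mixing flow. For instance, this part
can be simple with spectrum $[-1,1]$.

To state the exact realization theorems we need two definitions.
If $\rho$ is a measure on $\R$ and $m\in\Z$, let $\rho^{(m)}$ be the image of
$\rho$ under $\lambda\mapsto m\lambda$. The norm of a measure is its total
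variation. Let $\sigma$ be a continuous symmetric probability measure on
$\R$. An {\bf approximate unit} for $\sigma$ is a sequence $(\beta_n)$ of
\emph{continuous} probability measures such that
\[
\lim_{n\to\infty}\|\sigma*\beta_n^{(m)}-\sigma\|=0
\]
for all $m\in\Z$. We call $\sigma$ {\bf group-like} if
$\sigma*\sigma\ll\sigma$, if $\sigma^{(m)}\ll\sigma$ for all $m\neq0$, and if
$\sigma$ has an approximate unit with $\beta_n\ll\sigma$ for all $n$.
The first of these conditions is Kolmogorov's group property. The Lebesgue
type is group-like, and so are certain measures carried by sets of Hausdorff
dimension zero (Example~\ref{xzero}).

\begin{thm}\label{texact}
Let $\sigma$ be group-like and let $M\colon\R\to\{1,2,\ldots,\infty\}$ be a
Borel function. Then the following are equivalent.
\begin{enumerate}
\item The pair $([\sigma],M)$ is realized by a weakly mixing flow.
\item The function $M$ is even $\sigma$-a.e.
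\end{enumerate}
\end{thm}

This is a continuous counterpart of the fact that every countable
subgroup of $\R$ is the spectrum of an ergodic flow with discrete spectrum.
In the discrete case $M=1$ is forced, whereas here $M$ is free.
Katok asked whether all measures in the spectral sequence of an ergodic
Koopman representation have full support (see \cite{KL} Section~3). The
choice $M=1+\one_{[-1,1]}$ shows that for flows this fails, even with
singular spectrum.

Without the group property one can still prescribe the entire part of the
spectrum that lies over $\sigma$.

\begin{thm}\label{tpart}
Let $\sigma$ be a continuous symmetric probability measure with an
approximate unit, let $M\colon\R\to\{1,2,\ldots,\infty\}$ be an even Borel
function and let $\kappa$ be any finite measure on $\R$. Then there is a
weakly mixing flow whose Koopman group is the direct sum of a group with
invariants $([\sigma],M)$ and a group whose maximal spectral type is singular
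with respect to $\sigma+\kappa$.
\end{thm}

The approximate unit cannot be omitted from either theorem
(Example~\ref{xFS}). We do not solve the exact problem for arbitrary
singular types, and our flows are not claimed to be smooth.

The paper \cite{EL} also treats weighted Koopman groups
$U_tf=\psi_t\cdot(f\circ T_t)$. Let $\Gamma$ be a countable dense subgroup of
$\R$. Its {\bf Kronecker flow} is the translation flow on the compact dual
of $\Gamma$, with Haar measure, whose group of eigenvalues is $\Gamma$.
By Helson's analysis \cite{Hel1}, \cite{Hel2}, the maximal spectral type of a
unitary weighted Koopman group over this flow is quasi-invariant and ergodic
under translation by $\Gamma$. These conditions are not sufficient, whatever
multiplicity one allows.

\begin{thm}\label{tweight}
For every countable dense subgroup $\Gamma$ of $\R$ there is a continuous
probability measure, quasi-invariant and ergodic under $\Gamma$, which is not
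the maximal spectral type of any unitary weighted Koopman group over the
Kronecker flow of $\Gamma$.
\end{thm}

Our proofs do not use Theorem~\ref{tOAI}, but three of their ingredients
occur in \cite{OAI}: integrable twists as approximations, the recovery of
labelled harmonics from their frequencies, and a final normalization by a
spectral multiplier. In \cite{OAI} the recovery rests on stationary phase
and smooth spectral densities. We achieve it instead by one random change of
the invariant measure. This needs only that certain conditional measures
have no atoms, and that is why singular types and arbitrary multiplicities
can be treated.

In Section~\ref{S2} we prove an approximation result for twist flows.
In Section~\ref{S3} we deduce Theorems~\ref{texact} and \ref{tpart} by a
category argument and give examples. Theorem~\ref{ttrace} is proved in
Section~\ref{S4} and Theorem~\ref{tweight} in Section~\ref{S5}.

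\section{Twist flows}\label{S2}

We write a unitary $C_0$-group as $U_t=e^{itH}$. For a vector $f$ let $Z(f)$
be its cyclic space and $\sigma_f$ its spectral measure, so that
$(U_tf,f)=\int e^{it\lambda}\,d\sigma_f(\lambda)$. Recall that
\begin{equation}\label{eTV}
\|\sigma_f-\sigma_g\|\leq(\|f\|+\|g\|)\,\|f-g\|.
\end{equation}
If finitely many vectors have mutually singular spectral measures, then each
of them lies in the cyclic space of their sum. For a Koopman group,
$\varphi(H)$ maps real functions to real functions whenever
$\varphi(-\lambda)=\overline{\varphi(\lambda)}$.

\begin{lemma}\label{lunit}
Let $(\beta_n)$ be an approximate unit for $\sigma$. Then
$\beta_n\to\delta_0$ weakly, and $\|\rho*\beta_n^{(m)}-\rho\|\to0$ for every
finite measure $\rho\ll\sigma$ and every $m\in\Z$.
\end{lemma}
\begin{proof}
Since $\hat\sigma\hat\beta_n\to\hat\sigma$, one has $\hat\beta_n\to1$ near
the origin. This gives the first statement. Let $\varphi$ be bounded and
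uniformly continuous and put $\beta=\beta_n^{(m)}$. Then
\[
\|(\varphi\sigma)*\beta-\varphi\sigma\|
\leq\iint|\varphi(\lambda+b)-\varphi(\lambda)|\,d\sigma(\lambda)\,d\beta(b)
+\|\varphi\|_\infty\|\sigma*\beta-\sigma\|,
\]
which tends to zero. Such functions $\varphi$ are dense in $L_1(\sigma)$.
\end{proof}

The next lemma is the main tool. It makes several image measures mutually
singular, while prescribed weighted sums of them hardly move in norm.

Let $(\Omega,\tau)$ be a standard probability space and let $\ca$ be a finite
set, partitioned into $\ca_0,\ca_1,\ldots,\ca_r$. For each $a\in\ca$ let
$C_a\subset\Omega$ have positive measure and let $\lambda_a\colon C_a\to\R$ be
measurable. Let $\rho_a$ be the image of $\tau|_{C_a}$ under $\lambda_a$ and
let $\tau|_{C_a}=\int\tau_{a,\lambda}\,d\rho_a(\lambda)$ be the corresponding
disintegration into probability measures.

\begin{lemma}\label{lcolour}
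Suppose that every $\rho_a$ is continuous. Suppose also that for all $a\neq b$
and $\rho_a$-a.e.\ $\lambda$, the measure $\tau_{a,\lambda}$ vanishes on every
level set of $\lambda_b$. Let $c_a>0$ for $a\notin\ca_0$, let
$\Phi\subset L_\infty(\Omega)$ be finite, let $\nu$ be a probability measure
on $\R$ and let $\delta>0$. Then there is a probability measure
$\tau'\ll\tau$ with the following properties, where $\rho'_a$ is the image of
$\tau'|_{C_a}$ under $\lambda_a$.
\begin{itemize}
\item[\rm(a)] $|\int\varphi\,d\tau'-\int\varphi\,d\tau|<\delta$ for all
$\varphi\in\Phi$.
\item[\rm(b)] $\|\sum_{a\in\ca_j}c_a(\rho_a'-\rho_a)\|<\delta$ for
$1\leq j\leq r$.
\item[\rm(c)] For $1\leq j\leq r$ the measures $\rho'_a$ with
$a\in\ca_0\cup\ca_j$ are mutually singular.
\item[\rm(d)] The measures $\rho'_a$ with $a\in\ca_0$ are carried by a common
set of $\nu$-measure less than $\delta$.
\end{itemize}
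\end{lemma}
\begin{proof}
Empty classes $\ca_j$ can be ignored. For $j\geq1$ put
$\rho^j=\sum_{a\in\ca_j}c_a\rho_a$. Choose Borel functions $q_a\geq0$ with
$c_a\rho_a=q_a\rho^j$ for $a\in\ca_j$ and $\sum_{a\in\ca_j}q_a=1$ everywhere.
Put $q_a=0$ for $a\in\ca_0$.

Fix $\eta\in(0,1)$. Divide $[0,\eta)$ into $|\ca|$ equal intervals, one for
each $a\in\ca$. For each $j\geq1$ and $\lambda\in\R$ divide $[\eta,1)$, in a
fixed order, into intervals of lengths $(1-\eta)q_a(\lambda)$ with
$a\in\ca_j$. Let $J_a(\lambda)$ be the union of the intervals assigned to $a$.
Its length is
\[
p_a(\lambda)=(1-\eta)\,q_a(\lambda)+\eta/|\ca|.
\]
For $n\in\N$ let $\xi\colon\R\to[0,1)$ be the random function which is
constant on each dyadic interval of length $2^{-n}$, with independent
uniformly distributed values. Define
\[
D_a=\{\lambda:\xi(\lambda)\in J_a(\lambda)\},\qquad
w_a=\frac{\one_{D_a}}{p_a},\qquad
W(\omega)=\prod_{a:\,\omega\in C_a}w_a(\lambda_a(\omega)).
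\]
Then $\E\,w_a(\lambda)=1$ and $0\leq w_a\leq|\ca|/\eta$. For each $j$ the sets
$D_a$ with $a\in\ca_0\cup\ca_j$ are disjoint. Moreover,
\begin{equation}\label{ec0}
\E\,\nu\Big(\bigcup_{a\in\ca_0}D_a\Big)\leq\eta.
\end{equation}

The hypotheses imply that $\lambda_a\neq\lambda_b$ a.e.\ on $C_a\cap C_b$ if
$a\neq b$. Since the $\rho_a$ are continuous, for
$(\tau\otimes\tau)$-a.e.\ $(\omega,\omega')$ all the arguments
$\lambda_a(\omega)$ and $\lambda_b(\omega')$ which occur in
$W(\omega)W(\omega')$ are distinct. For large $n$ they lie in different dyadic
intervals, and then $\E\,W(\omega)=\E\,W(\omega)W(\omega')=1$. By bounded
convergence,
\begin{equation}\label{ec1}
\lim_{n\to\infty}\E\,\Big|\int\varphi\,(W-1)\,d\tau\Big|^2=0
\end{equation}
for all $\varphi\in L_\infty(\Omega)$.

The image $\tilde\rho_a$ of $(W\tau)|_{C_a}$ under $\lambda_a$ equals
$w_aV_a\rho_a$, where
\[
V_a(\lambda)=\int\prod_{b\neq a:\,\omega\in C_b}w_b(\lambda_b(\omega))
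\,d\tau_{a,\lambda}(\omega).
\]
For $\rho_a$-a.e.\ $\lambda$ the argument of the previous paragraph applies to
$\tau_{a,\lambda}$ and the functions $\lambda_b$ with $b\neq a$. Indeed, these
functions are a.e.\ distinct and their level sets are null. So
$\E\,|V_a(\lambda)-1|^2\to0$, and by bounded convergence
\begin{equation}\label{ec2}
\lim_{n\to\infty}\E\,\|\tilde\rho_a-w_a\rho_a\|=0.
\end{equation}

Next, $\sum_{a\in\ca_j}c_aw_a\rho_a=h_j\rho^j$ with
$h_j=\sum_{a\in\ca_j}q_aw_a$. One has $\E\,h_j(\lambda)=1$. Also
$h_j\leq1/(1-\eta)$, since the sets $D_a$ involved are disjoint. Hence
$\E\,|h_j(\lambda)-1|=2\,\E\,(h_j(\lambda)-1)^+\leq2\eta/(1-\eta)$ and
\begin{equation}\label{ec3}
\E\,\Big\|\sum_{a\in\ca_j}c_aw_a\rho_a-\rho^j\Big\|
\leq\frac{2\eta}{1-\eta}\,\|\rho^j\|.
\end{equation}

Choose first $\eta$ small and then $n$ large. By (\ref{ec0})--(\ref{ec3}) the
expectation of
\[
\nu\Big(\bigcup_{a\in\ca_0}D_a\Big)
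+\sum_{\varphi\in\Phi\cup\{\one\}}\Big|\int\varphi\,(W-1)\,d\tau\Big|
+\sum_{j=1}^r\Big\|\sum_{a\in\ca_j}c_a\tilde\rho_a-\rho^j\Big\|
\]
is then as small as we wish. So this quantity is equally small for some
realization of $\xi$. The measure $\tau'=W\tau/\int W\,d\tau$ has all four
properties, because $\rho'_a$ is carried by $D_a$.
\end{proof}

Until the end of the proof of Theorems~\ref{texact} and \ref{tpart} we fix
$\sigma$, an approximate unit $(\beta_n)$ and an everywhere even Borel
function $M$. We also fix a continuous symmetric probability measure $\nu$
such that
\begin{equation}\label{enu}
\sigma\ll\nu,\qquad\beta_n\ll\nu,\qquad\nu*\nu\ll\nu,\qquad\nu^{(m)}\ll\nu
\end{equation}
for all $n$ and all $m\neq0$, and a symmetric Borel set $E_1$ such that
$\nu|_{E_1}$ is equivalent to $\sigma$.
For Theorem~\ref{texact} we take $\nu=\sigma$ and $E_1=\R$.
For Theorem~\ref{tpart} consider the non-zero integer dilates of $\sigma$, of
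the $\beta_n$ and of the continuous part of $\kappa$. We let $\nu$ be a
normalized symmetric sum, with positive coefficients, of all finite
convolutions of these measures. In both cases put
\[
E_j=\{\lambda\in E_1:M(\lambda)\geq j\},\qquad\sigma_j=2^{-j}\nu|_{E_j}
\qquad(j\geq1).
\]
An orthogonal sum of cyclic spaces of types $\sigma_1,\sigma_2,\ldots$ has
invariants $([\sigma],M)$.

Let $\T=\R/2\pi\Z$, with normalized Haar measure. Given a standard
probability space $(\Omega,\tau)$ and a measurable map
$\theta\colon\Omega\to\R^d$, the associated {\bf twist flow} on
$\Omega\times\T^d$ is
\[
T_t(\omega,x)=(\omega,x+t\,\theta(\omega)).
\]
It is {\bf admissible} if the law of $k\cdot\theta$ is absolutely continuous
with respect to $\nu$ for all $k\in\Z^d\setminus\{0\}$. By (\ref{enu}) the
product of two admissible twist flows is admissible. If
$f(\omega,x)=\sum_k\hat f(\omega,k)e^{ik\cdot x}$, then $\varphi(H)$
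multiplies $\hat f(\omega,k)$ by $\varphi(k\cdot\theta(\omega))$, and
\begin{equation}\label{espec}
\sigma_f=\sum_{k\in\Z^d}(k\cdot\theta)_*\big(|\hat f(\cdot,k)|^2\,\tau\big).
\end{equation}
We call $f$ and $g$ {\bf separated} if $\hat f\hat g=0$ a.e. Separated
functions have orthogonal cyclic spaces, and they remain separated if
functions of $H$ are applied to them.

A {\bf model} is an admissible twist flow together with pairwise separated
real functions $f_1,f_2,\ldots\in L_2$ such that $\sigma_{f_j}=\sigma_j$ for
all $j$. Models exist. The {\bf basic model} is given by $\Omega=\N\times\R$,
$\tau=\sum_{j\geq1}2^{-j}\delta_j\otimes\nu$, $d=1$,
$\theta(j,\lambda)=\lambda$ and
\[
f^0_j(\omega,x)=\sqrt2\,\one_{\{j\}\times E_j}(\omega)\cos x.
\]

A vector in $\Z^d$ is {\bf primitive} if its entries have greatest common
divisor one. Two primitive vectors are proportional only if they agree up to
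sign. The next lemma moves almost all Fourier mass to primitive vectors. In
particular it removes the mass at $k=0$, which will be the source of
ergodicity.

\begin{lemma}\label{lprim}
Let $(\Omega,\tau,\theta)$ define a twist flow, let $p\in\N$ and $N=2^p$. Let
$Q_1,\ldots,Q_N\subset\T^p$ be the products of the arcs $[0,\pi)$ and
$[\pi,2\pi)$. Consider the twist flow on $\Omega^N\times(\T^d)^N\times\T^p$
given by $\tau_1=\tau^{\otimes N}$ and
$\theta_1=(\theta(\omega_1),\ldots,\theta(\omega_N),0)$, and put
\[
P(\omega_1,\ldots,\omega_N,x_1,\ldots,x_N,y)=(\omega_i,x_i)\quad\text{if }y\in Q_i.
\]
Then one has the following.
\begin{itemize}
\item[\rm(a)] The map $P$ is measure preserving and intertwines the flows.
\item[\rm(b)] If $f$ and $g$ are separated and
$\hat f(\cdot,0)=\hat g(\cdot,0)=0$, then $f\circ P$ and $g\circ P$ are
separated.
\item[\rm(c)] If $g\in L_2$ has mean zero, then the part of the Fourier series
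of $g\circ P$ over non-primitive vectors has squared norm at most
$(1-4/\pi^2)^p\|g\|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement (a) is clear. In (b), the Fourier coefficient of $f\circ P$ at
$(k_1,\ldots,k_N,m)$ vanishes unless exactly one $k_i$ is non-zero. In that
case it equals $\hat f(\omega_i,k_i)\widehat{\one_{Q_i}}(m)$. The same holds
for $g$, and (b) follows.

In (c), the $m$-th Fourier coefficient of $g\circ P$ in the variable $y$ is
$\sum_i\widehat{\one_{Q_i}}(m)\,g(\omega_i,x_i)$. The summands are independent
with mean zero, and the $Q_i$ are translates of each other. So the squared
norm of this coefficient is
\[
\|g\|^2\prod_{l=1}^p2\,\big|\widehat{\one_{[0,\pi)}}(m_l)\big|^2.
\]
Each factor is a probability distribution on $\Z$ which gives mass $4/\pi^2$
to $\{-1,1\}$. A non-primitive vector has no entry $\pm1$, and (c) follows.
\end{proof}

We now show that, after a small change of the model, a given non-linear
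observable is almost linear, up to a term with thin spectrum outside $E_1$.
Fix $r\in\N$ and a finite set $I\subset\Q$. For real functions
$u_1,\ldots,u_r$ on the space of a flow write
\[
Y(u)=(u_j\circ T_t)_{1\leq j\leq r,\;t\in I}.
\]

\begin{prop}\label{pdense}
Let $(f_j)$ be a model, let $F_1,\ldots,F_s$ and $G$ be bounded real Lipschitz
functions on $\R^{r|I|}$ and let $\varepsilon>0$. Then there are a model
$(f'_j)$, a constant $c$ and functions $z\in\bigoplus_jZ(f_j')$ and $w\in L_2$
such that
\[
\Big|\int F_i(Y(f'))-\int F_i(Y(f))\Big|<\varepsilon\quad(1\leq i\leq s),
\qquad\|G(Y(f'))-c-z-w\|<\varepsilon.
\]
Moreover, $\sigma_w$ is continuous and is carried by a subset of
$\R\setminus E_1$ of $\nu$-measure less than $\varepsilon$.
\end{prop}
\begin{proof}
Put $c=\int G(Y(f))$ and $g=G(Y(f))-c$. Let $\delta>0$. We call real functions
$u_0,u_1,\ldots,u_r$ on a twist flow an \emph{approximation} if
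$u_1,\ldots,u_r$ are pairwise separated and
\begin{equation}\label{eapp}
\begin{gathered}
\Big|\int F_i(Y(u))-\int F_i(Y(f))\Big|<\delta,\qquad
\|G(Y(u))-c-u_0\|<\delta,\\
\|\sigma_{u_j}-\sigma_j\|<\delta
\end{gathered}
\end{equation}
for $1\leq i\leq s$ and $1\leq j\leq r$. By (\ref{eTV}) the left-hand sides are
Lipschitz in $(u_0,\ldots,u_r)$ on bounded subsets of $L_2$, with constants
that do not depend on the flow.

\step{1} \emph{Primitive harmonics.}
Apply Lemma~\ref{lprim} and denote the new space by $\Omega_1\times\T^D$. For
the functions $g\circ P,f_1\circ P,\ldots,f_r\circ P$ the left-hand sides in
(\ref{eapp}) vanish. Since $\sigma_j(\{0\})=0$, one has
$\hat f_j(\cdot,0)=0$. So the $f_j\circ P$ are separated and have mean zero.

Take $p$ large and truncate all these Fourier series to a large finite
symmetric set $S\subset\Z^D$ of primitive vectors. Then approximate each
coefficient by a simple function on $\Omega_1$ which vanishes wherever that
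coefficient vanishes, using conjugate functions for $k$ and $-k$. By
Lemma~\ref{lprim}(c) this gives an approximation $u_0,\ldots,u_r$ whose
coefficients are simple functions and vanish for $k\notin S$. By (\ref{espec}),
\[
\rho_{j,k}:=(k\cdot\theta_1)_*\big(|\hat u_j(\cdot,k)|^2\tau_1\big)\ll\sigma_j\ll\sigma
\]
for $1\leq j\leq r$ and $k\in S$.

\step{2} \emph{Noise.}
Choose a finite set $\cv\subset\Z^D$ which contains the standard basis and,
for all $k,l\in S$ with $l\neq\pm k$, a vector $v$ with
$k\cdot v=0\neq l\cdot v$. This is possible because $k$ and $l$ are not
proportional. For $n\in\N$ put
\[
\Omega_2=\Omega_1\times\R^{\cv},\qquad
\tau_2=\tau_1\otimes\beta_n^{\otimes\cv},\qquad
\theta_2(\omega,b)=\theta_1(\omega)+\sum_{v\in\cv}b_v\,v.
\]
If $k\in\Z^D\setminus\{0\}$, then $k\cdot v\neq0$ for some $v\in\cv$, while
$k\cdot\theta_1$ is either zero or has a law which is absolutely continuous
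with respect to $\nu$. So this twist flow is admissible by (\ref{enu}).
Furthermore,
\begin{equation}\label{econd}
\text{the conditional law of $l\cdot\theta_2$ given $k\cdot\theta_2$ is
a.s.\ continuous}
\end{equation}
for all $k,l\in S$ with $l\neq\pm k$. Indeed, take $v$ as above and condition
on all variables except $b_v$. This fixes $k\cdot\theta_2$ and leaves
$l\cdot\theta_2$ with a continuous law.

Regard the $u_j$ as functions on $\Omega_2\times\T^D$ and let $n\to\infty$.
Since $\beta_n\to\delta_0$, the $L_2$-distance between the old and the new
$Y(u)$ tends to zero. For $j\geq1$ the new spectral measure of $u_j$ is
obtained by convolving each $\rho_{j,k}$ with the measures
$\beta_n^{(k\cdot v)}$, $v\in\cv$, and summing over $k$. By Lemma~\ref{lunit}
it converges in norm to the old one. In particular
$\|u_j-\one_{E_j}(H)u_j\|\to0$.

Fix a large $n$ and replace $u_j$ by $\one_{E_j}(H)u_j$ for $1\leq j\leq r$.
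We still have an approximation whose coefficients are simple functions and
vanish for $k\notin S$.

\step{3} \emph{Change of measure.}
Partition $\Omega_2$, up to a null set, into finitely many sets $C$ of
positive measure on which $\hat u_j(\cdot,k)$ and the sign of
$k\cdot\theta_2$ are constant for all $0\leq j\leq r$ and $k\in S$. Let $\ca$
be the set of pairs $a=(k,C)$ with $k\in S$ and $k\cdot\theta_2>0$ on $C$. Put
\[
C_a=C,\qquad\lambda_a=(k\cdot\theta_2)|_C,\qquad
e_a(\omega,x)=\one_C(\omega)\,e^{ik\cdot x}.
\]
There are constants $c_{j,a}$ such that
$u_j=\sum_{a\in\ca}2\RRe(c_{j,a}e_a)$ for $0\leq j\leq r$. The sets
$\ca_j=\{a:c_{j,a}\neq0\}$ with $1\leq j\leq r$ are disjoint by separation. Let
$\ca_0$ consist of the remaining elements of $\ca$.

The laws of the $\lambda_a$ are continuous by admissibility. If $(k,C)$ and
$(l,C')$ are distinct elements of $\ca$, then $C\cap C'=\emptyset$ or
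$l\neq\pm k$. Property (\ref{econd}) persists when $\tau_2$ is restricted to
$C$. So Lemma~\ref{lcolour} applies. Take the weights $|c_{j,a}|^2$ for
$a\in\ca_j$, and let $\Phi$ consist of the integrals over $\T^D$ of the bounded
functions $F_i(Y(u))$ and $|G(Y(u))-c-u_0|^2$.

Replace $\tau_2$ by the resulting measure $\tau'$ and keep $\theta_2$ and all
the functions. The flow remains admissible, because $\tau'\ll\tau_2$. The
spectral measure of $e_a$ is now $\rho'_a$, which is carried by $(0,\infty)$,
and that of $\overline{e_a}$ is its reflection. For $j\geq1$ the measure
$\sigma_{u_j}$ is the sum of $\sum_{a\in\ca_j}|c_{j,a}|^2\rho'_a$ and its
reflection. If the tolerance in Lemma~\ref{lcolour} is small enough, then
(\ref{eapp}) therefore remains valid, and the $\rho'_a$ with $a\in\ca_0$ are
carried by a set of $\nu$-measure less than $\delta$.

Put $\ca_1'=\ca_0\cup\ca_1$ and $\ca'_j=\ca_j$ for $2\leq j\leq r$, and define
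\[
v_j=\one_{E_j}(H)\sum_{a\in\ca'_j}2\RRe e_a.
\]
These functions are real and pairwise separated. By Lemma~\ref{lcolour}(c) the
space $Z(v_j)$ contains $\one_{E_j}(H)e_a$ and its conjugate for all
$a\in\ca'_j$. If $a\in\ca_j$, then $\one_{E_j}(H)e_a=e_a$ by the end of Step~2.
Hence $u_j\in Z(v_j)$ for $1\leq j\leq r$. Moreover $u_0=z+w$, where
\[
z\in\bigoplus_{j=1}^rZ(v_j)\qquad\text{and}\qquad
w=\one_{\R\setminus E_1}(H)\sum_{a\in\ca_0}2\RRe(c_{0,a}e_a).
\]
The measure $\sigma_w$ is continuous and is carried by a subset of
$\R\setminus E_1$ of $\nu$-measure less than $2\delta$.

\step{4} \emph{Normalization.}
By admissibility $\sigma_{v_j}\ll\sigma_j$. So $\sigma_{v_j}$ is equivalent to
$\sigma_j|_{B_j}$ for a symmetric Borel set $B_j$. After applying a positive
even function of $H$ to $v_j$, which does not change $Z(v_j)$, we may assume
that $\sigma_{v_j}=\sigma_j|_{B_j}$. Write $u_j=\varphi_j(H)v_j$, where
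$\varphi_j$ vanishes outside $B_j$. Since $u_j$ and $v_j$ are real, we may
assume that $\varphi_j(-\lambda)=\overline{\varphi_j(\lambda)}$. Put
$\chi_j=\varphi_j/|\varphi_j|$ where $\varphi_j\neq0$, and $\chi_j=1$ elsewhere.

On the product of the present flow with the basic model define
\[
f'_j=\chi_j(H)v_j+\one_{\R\setminus B_j}(H)f_j^0\quad(j\leq r),
\qquad f'_j=f_j^0\quad(j>r).
\]
No $v_j$ or $f^0_j$ has a coefficient at $k=0$, so terms from different
factors are separated. Thus the $f'_j$ are real and pairwise separated, and
$\sigma_{f'_j}=\sigma_j$. So they form a model. For $j\leq r$ one has
$v_j\in Z(f'_j)$, whence $z\in\bigoplus_jZ(f'_j)$. Finally,
\[
\|f'_j-u_j\|^2=\int(1-|\varphi_j|)^2\,d\sigma_j
\leq\int\big|1-|\varphi_j|^2\big|\,d\sigma_j
=\|\sigma_j-\sigma_{u_j}\|<\delta.
\]
Together with (\ref{eapp}) this proves the proposition if $\delta$ was chosen
small enough.
\end{proof}

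\section{Realization}\label{S3}

We pass to the limit in a space of stationary processes. Let
$X=\R^{\N\times\Q}$, with coordinates $\zeta_{j,t}$. The group $\Q$ acts on
$X$ by shifting the index $t$. The {\bf law} of a model is the distribution of
$(f_j\circ T_t)_{j\in\N,\,t\in\Q}$.

The probability measures on $X$ form a Polish space in the weak topology.
The measures $\mu$ with $\int\zeta_{j,t}^2\,d\mu=\|\sigma_j\|$ for all $j$ and
$t$ form a $G_\delta$-subset, since these integrals are lower semicontinuous
in $\mu$. Let $\cp$ be the closure, within this subset, of the set of laws of
models. Then $\cp$ is a non-empty Polish space. A {\bf cylinder function} is a
function on $X$ which depends on finitely many coordinates.

\begin{lemma}\label{lspace}
For each $\mu\in\cp$ the shifts extend to a Koopman group $U^\mu$ on
$L_2(X,\mu)$. The functions $\zeta_{j,0}$ have spectral measures $\sigma_j$
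and orthogonal cyclic spaces. If $F$ is a Lipschitz cylinder function, then
its spectral measure $\sigma^\mu_F$ depends weakly continuously on
$\mu\in\cp$.
\end{lemma}
\begin{proof}
Along a convergent sequence in $\cp$ each $\zeta_{j,t}^2$ is uniformly
integrable, because its integral does not drop in the limit. So the integral
of a continuous cylinder function of at most quadratic growth is continuous
on $\cp$. Consequently every $\mu\in\cp$ inherits from the models the shift
invariance and the identities
\[
\int\zeta_{j,t}\,\zeta_{l,s}\,d\mu
=\delta_{jl}\int e^{i(t-s)\lambda}\,d\sigma_j(\lambda).
\]
If $F$ is a Lipschitz cylinder function, then there are $C$ and $r$,
independent of $\mu$, such that
\begin{equation}\label{eequi}
\|U^\mu_tF-F\|^2\leq C\sum_{j=1}^r\int|e^{it\lambda}-1|^2\,d\sigma_j(\lambda)
\end{equation}
for all $t\in\Q$. Hence the shifts extend to a unitary $C_0$-group, and
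(\ref{eequi}) holds for all $t\in\R$. Every $U^\mu_t$ is a strong limit of
shifts, so it is multiplicative on bounded functions. Therefore $U^\mu$ is the
Koopman group of a measurable flow; see \cite{EL}, Section~1 and Remark~2.10.

The Fourier transform of $\sigma^\mu_F$ is continuous in $\mu$ at each
rational point. By (\ref{eequi}) these transforms are equicontinuous on $\R$,
so the same holds at each real point. The last statement now follows from
L\'evy's continuity theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{texact} and \ref{tpart}]
The implication (i)$\Rightarrow$(ii) in Theorem~\ref{texact} was noted in the
introduction. For the existence statements we use the notation of
Section~\ref{S2}. For a finite positive measure $\rho$ on $\R$ put
\[
q(\rho)=\begin{cases}
\|\rho\|&\text{for Theorem~\ref{texact},}\\
\|\rho\wedge\nu\|+\sup_\lambda\rho(\{\lambda\})&\text{for Theorem~\ref{tpart}.}
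\end{cases}
\]
In both cases $q$ is increasing and upper semicontinuous for weak
convergence. For the term $\|\rho\wedge\nu\|$ this holds because it is the
infimum of $\int\varphi\,d\rho+\int(1-\varphi)\,d\nu$ over all continuous
$\varphi\colon\R\to[0,1]$. For the largest atom it follows from tightness and
the portmanteau theorem.

Let $G$ be a bounded real Lipschitz cylinder function. Define
\[
\Delta_G(\mu)=\inf_\ell\,q(\sigma^\mu_{G-\ell}),
\]
where $\ell$ runs over the finite complex linear combinations of $\one$ and
the coordinates. By Lemma~\ref{lspace} the function $\Delta_G$ is upper
semicontinuous. So $\{\Delta_G<\eta\}$ is open in $\cp$ for all $\eta>0$.

This set is also dense. Indeed, a non-empty open subset of $\cp$ contains a
neighbourhood of the law of a model, defined by finitely many bounded
Lipschitz cylinder functions $F_1,\ldots,F_s$. For small $\varepsilon$,
Proposition~\ref{pdense} gives a model $(f'_j)$ whose law $\mu'$ lies in this
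neighbourhood. Approximate $z$ by linear combinations of the $f'_j\circ T_t$
with $t\in\Q$. This gives an $\ell$ such that $G-\ell$, evaluated on the new
model, equals $w+h$ with $\|h\|<\varepsilon$. Since
$\sigma_{w+h}\leq2\sigma_w+2\sigma_h$, the properties of $\sigma_w$ yield
\[
\Delta_G(\mu')\leq\varepsilon+4\varepsilon^2.
\]
In the case of Theorem~\ref{texact} we use here that $E_1=\R$, so that $w=0$.

Choose a countable family of such functions $G$ whose span is dense in
$L_2(X,\mu)$ for every $\mu$. By Baire's theorem there is a $\mu\in\cp$ with
$\Delta_G(\mu)=0$ for all $G$ in the family. By Lemma~\ref{lspace} the space
$Z=\bigoplus_jZ(\zeta_{j,0})$ has invariants $([\sigma],M)$. It is orthogonal
to the constants, since $\sigma$ is continuous.

Let $N$ be the orthogonal complement of $Z\oplus\mathbb{C}\one$ and let $G_N$
be the projection of $G$ onto $N$. Then $\sigma_{G_N}\leq\sigma_{G-\ell}$ for
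all $\ell$, so $q(\sigma_{G_N})=0$. The vectors $G_N$ span a dense subspace of
$N$. In the case of Theorem~\ref{texact} it follows that $N=\{0\}$. In the case
of Theorem~\ref{tpart} the maximal spectral type on $N$ is continuous and
singular with respect to $\nu$, hence also with respect to $\sigma+\kappa$.
In both cases the spectrum on the functions of mean zero, $Z\oplus N$, is
continuous. So the flow is weakly mixing, and $Z\oplus N$ is the required
decomposition.
\end{proof}

As in the definition of realization, the decomposition in
Theorem~\ref{tpart} refers to the functions of mean zero.

Every absolutely continuous symmetric probability measure has an approximate
unit, namely the uniform distributions on $[-\frac1n,\frac1n]$. If it is
equivalent to Lebesgue measure, then it is group-like. We next give a very
singular example.

\begin{exam}\label{xzero}
Put $a_j=e^{-2^j}$ and $R_{n,j}=(j!)^{2(j-n)}$ for $j\geq n\geq1$. Let
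$\beta_n$ be the law of
\[
n!\sum_{j\geq n}\xi_{n,j}\,a_j,
\]
where the $\xi_{n,j}$ are independent and uniformly distributed on
$\Z\cap[-R_{n,j},R_{n,j}]$. This measure is symmetric. It is continuous by
L\'evy's theorem on infinite convolutions, as no factor has an atom larger
than $1/3$. Let $\sigma$ be a convex combination, with positive coefficients,
of all finite convolutions of the measures $\beta_n^{(m)}$ with $m\neq0$. Then
$\sigma*\sigma$, the $\sigma^{(m)}$ with $m\neq0$ and the $\beta_n$ are all
absolutely continuous with respect to $\sigma$.

Fix $n$, $m\neq0$ and $m'\in\Z$. Let $N>n$ be so large that $m\,n!$ divides
$N!$. Adding a sample of $\beta_N^{(m')}$ to a sample of $\beta_n^{(m)}$
amounts to shifting each $\xi_{n,j}$ with $j\geq N$ by an integer of modulus
at most $|m'|\,N!\,R_{N,j}$. Hence
\[
\|\beta_n^{(m)}*\beta_N^{(m')}-\beta_n^{(m)}\|
\leq\sum_{j\geq N}\frac{|m'|\,N!\,R_{N,j}}{R_{n,j}}
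\leq|m'|\sum_{j\geq N}\frac1{j!}.
\]
The same bound holds for each convolution which has $\beta_n^{(m)}$ as a
factor. So $(\beta_N)$ is an approximate unit for $\sigma$, and $\sigma$ is
group-like.

Each convolution in the definition of $\sigma$ is carried, for some $C$, by
the set of sums $\sum_jd_ja_j$ with $d_j\in\Z$ and $|d_j|\leq C(j!)^{2j}$. For
large $J$ this set is covered by $\exp(O(J^3\log J))$ intervals of length
$\exp(-2^{J-1})$. Thus $\sigma$ is carried by a set of Hausdorff dimension
zero.

The estimate also shows that $\alpha*\beta_1$ has an approximate unit for
\emph{every} symmetric probability measure $\alpha$. So Theorem~\ref{tpart}
applies to all these measures.
\end{exam}

The two closure conditions alone do not suffice.

\begin{exam}\label{xFS}
Let $K\subset(0,\pi)$ be a Cantor set such that $e^{iK}$ is a Kronecker set.
Let $\alpha$ be a continuous symmetric probability measure on $K\cup-K$, and
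let $\sigma$ be a convex combination, with positive coefficients, of all
finite convolutions of the $\alpha^{(m)}$ with $m\neq0$. Put $M=2$ on
$K\cup-K$ and $M=1$ elsewhere.

Suppose that the part over $\sigma$ of a weakly mixing Koopman group has
invariants $([\sigma],M)$. Then there are real functions $f_1,f_2$ with
spectral measure $\alpha$ and orthogonal cyclic spaces. The theorem of
Foia\c{s} and Str\u{a}til\u{a} \cite{FS} says that an ergodic stationary real
sequence is Gaussian if its spectral measure is continuous and carried by a
Kronecker set and its conjugate. Applied to $T_1$, it shows that every real
function in $Z(f_1)\oplus Z(f_2)$ is Gaussian. So $f_1$ and $f_2$ generate
independent Gaussian processes. Then $f_1^2-1$ and $f_2^2-1$ have orthogonal
cyclic spaces of type $\alpha*\alpha$. But $(\alpha*\alpha)(K\cup-K)=0$, since
$K$ is rationally independent. This contradicts the choice of $M$.
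\end{exam}

\section{Perturbations}\label{S4}

For self-adjoint operators in separable Hilbert spaces write $H\approx H'$ if
there are self-adjoint operators $K$ of arbitrarily small trace norm
$\|K\|_1$ such that $H+K$ is unitarily equivalent to $H'$. This is an
equivalence relation which respects countable direct sums. We use the
Kato--Rosenblum theorem: a self-adjoint trace class perturbation does not
change the absolutely continuous part, up to unitary equivalence
(\cite{Kat} Theorem~X.4.4).

Let $D$ be the diagonal operator whose eigenvalues are the rational numbers,
each with infinite multiplicity. The next lemma is an unbounded version of a
result of Carey and Pincus \cite{CP}. We include a proof.

\begin{lemma}\label{lCP}
If $H$ is self-adjoint with spectrum $\R$, then $H\approx H_{\ac}\oplus D$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$. We first show that an operator $H_0$ with singular
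spectrum satisfies $H_0\approx D_0$ in the following weak sense: a
perturbation of arbitrarily small trace norm turns $H_0$ into some diagonal
operator $D_0$ with rational eigenvalues, where $D_0$ may depend on the
perturbation. By taking direct sums we may assume that $H_0$ is
multiplication by $\lambda$ on $L_2(F,\rho)$, with $F$ compact and of Lebesgue
measure zero. Choose successively finer finite partitions of $F$ such that the
diameters of the sets in the $n$-th partition have sum less than
$\varepsilon2^{-n}$. Let $P_n$ be the projection onto the corresponding step
functions and put $P_0=0$. Then $P_n\uparrow I$ and
$\|(I-P_n)H_0P_n\|_1\leq\varepsilon2^{-n}$. So
\[
L=\sum_{n\geq1}(I-P_n)H_0(P_n-P_{n-1})
\]
has trace norm at most $\varepsilon$. The operator $H_0-L-L^*$ commutes with
all $P_n$, hence is diagonal. A further small perturbation makes its
eigenvalues rational. It follows that $H_0\oplus D\approx D$.

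Now let $(q_n)_{n\geq1}$ list each rational number infinitely often. Every
open interval has an infinite-dimensional spectral subspace for $H$. So there
is an orthonormal sequence $(e_n)$ in the domain of $H$ with
$\|(H-q_n)e_n\|\leq\varepsilon2^{-n}$. Let $P$ be the projection onto its
closed span and put $Rf=\sum_n(f,e_n)(H-q_n)e_n$. Then
$\|R\|_1\leq\varepsilon$. The operator $PR=PRP$ is self-adjoint, so
$R^*e_n=PRe_n$. Hence $K=PR-R-R^*$ is self-adjoint,
$\|K\|_1\leq3\varepsilon$ and $(H+K)e_n=q_ne_n$.

Thus $H+K$ is unitarily equivalent to $H'\oplus D$ for some $H'$. By the
Kato--Rosenblum theorem $H'_{\ac}$ is unitarily equivalent to $H_{\ac}$. The
first paragraph, applied to the singular part of $H'$, gives
$H+K\approx H_{\ac}\oplus D$. Since $\varepsilon$ is arbitrary, the lemma
follows.
\end{proof}

The next lemma is classical.

\begin{lemma}\label{lfull}
The generator $iH$ of the Koopman group of an ergodic non-periodic flow has
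spectrum $i\R$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\lambda_2$ belong to the spectrum $\Sigma$ of $H$ and let
$\delta>0$. By convolving bounded functions along the flow one finds non-zero
$f_1,f_2\in L_\infty$ such that the Fourier spectrum of $t\mapsto f_j(T_tx)$
lies in $[\lambda_j-\delta,\lambda_j+\delta]$ for a.e.\ $x$. By ergodicity
$f_1\cdot U_sf_2\neq0$ for some $s$. The spectral measure of this product is
supported within distance $2\delta$ of $\lambda_1+\lambda_2$. So the closed
symmetric set $\Sigma$ is a subgroup of $\R$. If $\Sigma\subset c\,\Z$ with
$c>0$, then $U_{2\pi/c}=I$. Hence $\Sigma=\R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ttrace}]
Write $A=iH$. The implication (iii)$\Rightarrow$(i) is trivial.

`(i)$\Rightarrow$(ii)'. By Lemma~\ref{lfull} the essential spectrum of $A+K$
is $i\R$. By Weyl's theorem the same is true for $A$. The absolutely
continuous part of a Koopman generator has a symmetric type and an even
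multiplicity function. By the Kato--Rosenblum theorem so has $A_{\ac}$.

`(ii)$\Rightarrow$(iii)'. If $H$ has a non-trivial absolutely continuous part,
apply Theorem~\ref{tpart} to its invariants $([\sigma],M)$, with $\kappa$
equivalent to Lebesgue measure. Otherwise apply Theorem~\ref{texact} to the
measure in Example~\ref{xzero}, with $M=1$. In both cases we obtain a weakly
mixing flow, with Koopman generator $iH'$, such that $H'_{\ac}$ is unitarily
equivalent to $H_{\ac}$. Lemmas~\ref{lCP} and \ref{lfull} give
$H\approx H_{\ac}\oplus D\approx H'$.
\end{proof}

\section{Cocycles}\label{S5}

Let $\Gamma$ be a countable dense subgroup of $\R$. The obstruction in
Theorem~\ref{tweight} comes from an ergodic measure whose translates overlap
very little.

\begin{lemma}\label{loverlap}
There are a compact set $K\subset\R$ and a continuous probability measure
$\rho$ on $K$ such that every $\Gamma$-invariant Borel set has $\rho$-measure
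$0$ or $1$, and such that $u(\gamma)=\rho(K\cap(K+\gamma))$ satisfies
\[
\sum_{\gamma\in\Gamma\setminus\{0\}}u(\gamma)^2<\frac1{100}.
\]
\end{lemma}
\begin{proof}
Choose integers $r_n\geq2$ with
$\sum_{n\geq1}(r_1\cdots r_{n-1})^2/r_{n+1}<1/100$ and put
$I_n=\{1,\ldots,r_n\}$. Let $\varphi_n$ be an injection from
$I_n\times I_{n+1}$ into $\{1,2,4,8,\ldots\}$, with maximum $L_n$. A non-zero
difference of two values of $\varphi_n$ determines both arguments. Choose
positive $s_n\in\Gamma$ with $\sum_{i>n}L_is_i<s_n/2$ for all $n$. Then a real
number has at most one expansion $\sum_nd_ns_n$ with integers $|d_n|\leq L_n$.

Define a continuous injection on $\prod_nI_n$ by
\[
x(\omega)=\sum_{n\geq1}s_n\,\varphi_n(\omega_n,\omega_{n+1}).
\]
Let $K$ be its range and let $\rho$ be the image of the product of the uniform
distributions. Changing finitely many coordinates of $\omega$ changes
$x(\omega)$ by an element of $\Gamma$. So Kolmogorov's zero-one law gives the
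statement on invariant sets.

Let $\gamma\neq0$ and suppose that $\gamma=x(\omega)-x(\omega')$. The digits
\[
d_n=\varphi_n(\omega_n,\omega_{n+1})-\varphi_n(\omega'_n,\omega'_{n+1})
\]
depend only on $\gamma$, and each non-zero $d_n$ determines
$(\omega_n,\omega_{n+1})$. So $u(\gamma)=0$ if infinitely many digits are
non-zero. If $d_n$ is the last non-zero digit, then
$u(\gamma)\leq1/(r_nr_{n+1})$. In that case also
$\omega_{n+1}=\omega'_{n+1}$, because $d_{n+1}=0$. Hence there are at most
$(r_1\cdots r_n)^2r_{n+1}$ such $\gamma$. They contribute at most
$(r_1\cdots r_{n-1})^2/r_{n+1}$ to the sum.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tweight}]
Let $\sigma$ be a convex combination, with positive coefficients, of all
$\Gamma$-translates of the measure $\rho$ in Lemma~\ref{loverlap}. Then
$\sigma$ is continuous, quasi-invariant and ergodic. Suppose that it is the
maximal spectral type of a unitary weighted Koopman group $U_t=e^{itH}$ over
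the Kronecker flow.

Choose $f$ with $\sigma_f=2\rho$. Split $K$ into Borel sets $K_1,K_2$ of
$\rho$-measure $1/2$ and put $f_j=\one_{K_j}(H)f$. Then $f_1,f_2$ are
orthonormal. Let $W_\gamma$ be multiplication by the character
$\gamma\in\Gamma$. Since $U_tW_\gamma=e^{i\gamma t}W_\gamma U_t$, the operator
$W_\gamma$ maps the spectral subspace of a Borel set $B$ onto that of
$B+\gamma$. Therefore
\[
|(W_\gamma f_j,f_l)|
\leq\|\one_{K-\gamma}(H)f_j\|\,\|\one_{K+\gamma}(H)f_l\|
\leq2\sqrt{u(-\gamma)\,u(\gamma)}
\]
for $j,l\in\{1,2\}$. The numbers $(W_\gamma f_j,f_l)$ are the Fourier
coefficients of $f_j\overline{f_l}\in L_1$. By Lemma~\ref{loverlap} and
Parseval's identity,
\[
\|f_j\overline{f_l}-\delta_{jl}\|_2^2\leq\frac4{100}.
\]
So by Chebyshev's inequality each of the three conditions
\[
|f_1|^2>\tfrac12,\qquad|f_2|^2>\tfrac12,\qquad|f_1\overline{f_2}|<\tfrac12
\]
fails on a set of measure at most $16/100$. Hence all three hold at some
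point, which is impossible.
\end{proof}

\end{document}
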